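\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[Averaging and representing systems in symmetric spaces]
{Averaging and representing systems of dilations and translations in symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $X$ be a separable symmetric space on $[0,1]$ and let $f\in X$ have nonzero integral. Astashkin and Terekhin proved that $f$ belongs to the multiplicator space $\mathscr{M}(X)$ if and only if all tails of its system of dyadic dilations and translations are absolutely representing in $X$ with a common constant. We give a short elementary proof, in which frames and duality are replaced by two averaging arguments. The same arguments show that the tails may be omitted from the statement, and that the system is unconditionally representing even when $f\notin\mathscr{M}(X)$.
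\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $f$ be an integrable function on $[0,1]$ such that
\begin{equation}\label{mean}
\int_0^1 f(t)\,dt\ne0,
\end{equation}
and let $\Delta_{k,i}=[i2^{-k},(i+1)2^{-k})$ be the dyadic intervals of rank $k$. The dyadic dilations and translations of $f$ are the functions
$$
f_{k,i}(t)=\begin{cases}
f(2^kt-i), & t\in\Delta_{k,i},\\
0, & t\notin\Delta_{k,i},
\end{cases}
\qquad 0\le i<2^k,\quad k\ge0.
$$
Filippov and Oswald \cite{FO} showed that for $f\in L_p$, $1\le p<\infty$, they form a representing system in $L_p$: each element of the space is the sum of a norm convergent series $\sum\xi_{k,i}f_{k,i}$. Their proof starts from a scalar $\lambda$ with $\|1-\lambda f\|_{L_p}<1$. In a general symmetric space there may be no such scalar \cite[Appendix]{AT}.

Astashkin and Terekhin \cite{AT} overcame this obstacle for functions from the multiplicator space $\mathscr{M}(X)$ of a separable symmetric space $X$. By their main result \cite[Theorem~2]{AT}, under condition \eqref{mean} we have $f\in\mathscr{M}(X)$ exactly when the systems $\{f_{k,i}\}_{k\ge k_0}$ are absolutely representing in $X$ with a constant independent of $k_0$ (the definitions are given below). They prove weak convergence of certain projections by means of Fej\'er's lemma, derive frame inequalities in $X^*$ with respect to an $\ell^1$-sum of finite-dimensional spaces, and apply the duality between injections and surjections. The converse is obtained by computing norms in dual sequence spaces.

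The purpose of this note is to prove their result directly (Theorem~\ref{main}). We work in $X$ itself and use only basic properties of symmetric spaces. For sufficiency, we approximate the constant $1$ by the arithmetic mean of many functions $f(2^kt\bmod1)$, rather than by a multiple of $f$. For necessity, we expand a step function and average the expansion over its intervals of constancy.

Averaging over scales is an idea of Bui and Laugesen \cite{BL1}, who used it to prove that affine synthesis maps $\ell^1(\ell^p)$ onto $L_p(\mathbb{R}^d)$ \cite[Theorem~2]{BL2}. Our proof of sufficiency adapts their method to symmetric spaces and finishes with the successive approximations familiar from the open mapping theorem. The limit relation that we need, Lemma~\ref{scales}, is an instance of the mean ergodic theorem (for symmetric spaces, cf.\ \cite{V,SV}). Identity \eqref{iso} below is observed in \cite[Section~2d]{AT}, and an averaging of coefficients like that in Lemma~\ref{intervals} occurs there inside the duality argument. Both lemmas are proved here in full.

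The last section, which is not needed for Theorem~\ref{main}, contains two further results that appear to be new. Theorem~\ref{notails} shows that $f\in\mathscr{M}(X)$ as soon as the whole system $\{f_{k,i}\}$ is absolutely representing. In \cite[Theorem~4]{AT} this was proved for decreasing nonnegative functions in Lorentz spaces. Theorem~\ref{all} extends the Filippov--Oswald theorem to every separable symmetric space with no assumption on $f\in X$ other than \eqref{mean}.

\section{Preliminaries}\label{Prel}

\textbf{2a. Symmetric spaces.}
Let $\mu$ be Lebesgue measure on $I=[0,1]$. Two functions are \textit{equimeasurable} if their absolute values have the same distribution. A Banach space $X$ of real measurable functions on $I$ is \textit{symmetric} if its norm is monotone and depends only on this distribution. That is, whenever $y\in X$ and $|x|\le|y|$, or $x$ is equimeasurable with $y$, we have $x\in X$ and $\|x\|_X\le\|y\|_X$. As usual we assume $\|1\|_X=1$, and write $\|\cdot\|_p$ for the norm of $L_p$. Then $\|x\|_1\le\|x\|_X\le\|x\|_\infty$ \cite[Theorem~II.4.1]{KPS}.

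Throughout, $X$ is a separable symmetric space. Its fundamental function $\phi_X(t)=\|\chi_{[0,t]}\|_X$ tends to $0$ as $t\to0$, since otherwise the functions $\chi_{[0,t]}$ would form an uncountable uniformly separated set.

Let $X_k$ be the space of functions that are constant on each $\Delta_{k,i}$, and let $P_k$ be the operator that replaces a function by its mean value on each of these intervals. Elements of $\bigcup_kX_k$ are called \textit{step functions}. We use the standard facts
\begin{equation}\label{Pk}
\|P_kx\|_X\le\|x\|_X,\qquad \lim_{k\to\infty}\|x-P_kx\|_X=0,\qquad x\in X
\end{equation}
(see \cite[Ch.~II, \S\S\,3--4, in particular Theorem~II.4.3]{KPS}).

\smallskip
\textbf{2b. The multiplicator space.}
A measure-preserving identification of $I\times I$ with $I$ turns $X$ into a symmetric space $X(I\times I)$ on the square. Write $(f\otimes x)(s,t)=f(s)x(t)$ and
$$
\|x\|_f:=\|f\otimes x\|_{X(I\times I)}.
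$$
The \textit{multiplicator space} $\mathscr{M}(X)$ (see \cite{Ast,AMS}) consists of those $f$ for which $f\otimes x\in X(I\times I)$ for all $x\in X$ and
$$
\|f\|_{\mathscr{M}(X)}:=\sup_{\|x\|_X\le1}\|x\|_f<\infty.
$$

For any nonzero $f\in X$, the functional $\|\cdot\|_f$ is a monotone norm on $L_\infty$ that takes equal values on equimeasurable functions. To check that $f\in\mathscr{M}(X)$, it is enough to test step functions:
\begin{equation}\label{test}
\|u\|_f\le B\|u\|_X\ \text{for all step functions }u
\quad\Longrightarrow\quad\|f\|_{\mathscr{M}(X)}\le B.
\end{equation}
Indeed, for $x\in X$ the sequence $f\otimes P_kx$ is then Cauchy in $X(I\times I)$. It converges to $f\otimes x$ in $L_1(I\times I)$, hence also in $X(I\times I)$, and so $\|x\|_f\le B\|x\|_X$.

\smallskip
\textbf{2c. Dilations and translations.}
Put $Wx(t)=x(2t\bmod1)$. The doubling map preserves $\mu$, so $W$ is an isometry of $X$, and $W1=1$. If $u\in X_k$ takes the value $\xi_i$ on $\Delta_{k,i}$, then $\sum_i\xi_if_{k,i}=u\,W^kf$. Therefore
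$$
X_{k,f}:=\operatorname{span}\{f_{k,i}:\,0\le i<2^k\}=\{u\,W^kf:\,u\in X_k\}.
$$
The function $f_{k,i}$ is denoted by $V^\alpha f$, $|\alpha|=k$, in \cite{AT}.

\section{Two averaging lemmas}\label{Aver}

We first average over scales. Let
$$
A_N:=\frac1N\sum_{k=0}^{N-1}W^k,\qquad N=1,2,\dots
$$

\begin{lemma}\label{scales}
For each $g\in X$, the functions $A_Ng$ converge in $X$ to the constant $\int_0^1g(t)\,dt$.
\end{lemma}

\begin{proof}
The operators $A_N$ are contractions that fix constants, and step functions are dense in $X$. We may therefore assume that $g\in X_r$ for some $r\ge1$ and that $\int_0^1g=0$.

If $k\ge j+r$, then on each interval of rank $k$ the function $W^jg$ is constant, while $W^kg$ has integral zero. So these two functions are orthogonal, and $\|A_Ng\|_2^2\le2r\|g\|_\infty^2/N$. In particular, $A_Ng\to0$ in measure. Since $|A_Ng|\le\|g\|_\infty$, for every $\delta>0$ we get
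$$
\|A_Ng\|_X\le\delta+\|g\|_\infty\,\phi_X\bigl(\mu\{|A_Ng|>\delta\}\bigr)\longrightarrow\delta
\quad\text{as }N\to\infty.\qedhere
$$
\end{proof}

Next we average over dyadic intervals.

\begin{lemma}\label{intervals}
Let $f\in X$, $u\in X_k$ and $g=u\,W^kf$. Then
\begin{equation}\label{iso}
\|g\|_X=\|u\|_f,
\end{equation}
and for $0\le m\le k$
\begin{equation}\label{contr}
\|P_mg\|_f\le\biggl|\int_0^1f(t)\,dt\biggr|\,\|g\|_X.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi_i$ be the value of $u$ on $\Delta_{k,i}$. For $\tau>0$, the sets $\{|g|>\tau\}$ and $\{|f\otimes u|>\tau\}$ both have measure $2^{-k}\sum_i\mu\{|\xi_if|>\tau\}$. This gives \eqref{iso}.

We have $P_kg=(\int_0^1f)\,u$, and hence $P_mg=(\int_0^1f)\,P_mu$. Shift $u$ cyclically by $j2^{-k}$ inside every interval of rank $m$, for $0\le j<2^{k-m}$. The resulting functions are equimeasurable with $u$, and their arithmetic mean is $P_mu$. Thus $\|P_mu\|_f\le\|u\|_f=\|g\|_X$, and \eqref{contr} follows.
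\end{proof}

\section{Absolutely representing systems}\label{Main}

The following notion is that of \cite[Definition~2]{AT}.

\begin{definition}\label{ars}
Let $f\in X$ and $k_0\ge0$. The system $\{f_{k,i}\}_{k\ge k_0}$ is absolutely representing in $X$ with constant $C$ if every $x\in X$ can be written as
\begin{equation}\label{repr}
x=\sum_{k\ge k_0}g_k,\quad\text{where}\quad g_k=\sum_{i}\xi_{k,i}f_{k,i}\in X_{k,f}
\quad\text{and}\quad\sum_{k\ge k_0}\|g_k\|_X\le C\|x\|_X.
\end{equation}
\end{definition}

It makes no difference whether we sum by ranks or term by term. Functions $f_{k,i}$ of the same rank have disjoint supports, so any sum of some of the terms of $g_k$ has norm at most $\|g_k\|_X$. Hence \eqref{repr} implies that the double series $\sum\xi_{k,i}f_{k,i}$ converges to $x$ unconditionally.

\begin{theorem}[Astashkin and Terekhin]\label{main}
For a separable symmetric space $X$ and a function $f\in X$ with property \eqref{mean}, the following are equivalent:

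(i) $f\in\mathscr{M}(X)$;

(ii) there is a constant $C$ with which all the systems $\{f_{k,i}\}_{k\ge k_0}$, $k_0\ge0$, are absolutely representing in $X$.

The infimum of such constants $C$ equals $\|f\|_{\mathscr{M}(X)}\big/\bigl|\int_0^1f(t)\,dt\bigr|$.
\end{theorem}

\begin{proof}
The statement is not affected by multiplying $f$ by a nonzero number, so let $\int_0^1f=1$.

$(i)\Rightarrow(ii)$. Fix $k_0\ge0$, $\varepsilon>0$ and a nonzero $x\in X$, and put $x_0=x$. Suppose that $x_n\in X$ and $k_n$ have been defined. For all $m$ and $N$,
$$
\|x_n-(P_mx_n)\,W^mA_Nf\|_X\le\|x_n-P_mx_n\|_X+\|P_mx_n\|_\infty\|1-A_Nf\|_X.
$$
By \eqref{Pk} and Lemma~\ref{scales}, we can choose first $m\ge k_n$ and then $N$ so that the right-hand side is less than $2^{-n-1}\varepsilon\|x\|_X$. Set $u_n=P_mx_n$, $k_{n+1}=m+N$, and
$$
g_k=0\quad(k_n\le k<m),\qquad g_k=\frac1N\,u_nW^kf\quad(m\le k<k_{n+1}).
$$
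Then $g_k\in X_{k,f}$, because $u_n\in X_m\subset X_k$ for $k\ge m$. Finally, let
$$
x_{n+1}=x_n-\sum_{k_n\le k<k_{n+1}}g_k=x_n-u_nW^mA_Nf.
$$
By construction $\|x_{n+1}\|_X<2^{-n-1}\varepsilon\|x\|_X$, so
\begin{equation}\label{rem}
x-\sum_{k_0\le k<k_n}g_k=x_n\to0
\qquad\text{and}\qquad
\sum_{n\ge0}\|u_n\|_X\le\sum_{n\ge0}\|x_n\|_X\le(1+\varepsilon)\|x\|_X.
\end{equation}
By \eqref{iso}, each of the $N$ functions $g_k$, $m\le k<k_{n+1}$, has norm $\|u_n\|_f/N$. Consequently,
$$
\sum_{k\ge k_0}\|g_k\|_X=\sum_{n\ge0}\|u_n\|_f\le(1+\varepsilon)\|f\|_{\mathscr{M}(X)}\|x\|_X.
$$
Thus $\sum g_k$ converges absolutely, and its sum is $x$ by \eqref{rem}. So (ii) holds with every $C>\|f\|_{\mathscr{M}(X)}$.

$(ii)\Rightarrow(i)$. Let $u\in X_m$. Take a representation \eqref{repr} of $u$ with $k_0=m$ and apply $P_m$ to it. We get $u=\sum_{k\ge m}P_mg_k$. This series lies in the finite-dimensional space $X_m$, so it also converges in the norm $\|\cdot\|_f$. By \eqref{contr},
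$$
\|u\|_f\le\sum_{k\ge m}\|P_mg_k\|_f\le\sum_{k\ge m}\|g_k\|_X\le C\|u\|_X.
$$
Now \eqref{test} shows that $f\in\mathscr{M}(X)$ and $\|f\|_{\mathscr{M}(X)}\le C$.
\end{proof}

\begin{remark}
The same value of the constant appears in the proof in \cite{AT}. It has to be read as an infimum, because it need not be attained. For $X=L_2$ and $f=1$ it equals $1$. If \eqref{repr} holds in this case with $C=1$, then equality in the triangle inequality makes every $g_k$ a multiple of $x$. So $x$ must be a step function.
\end{remark}

\section{Two further representation theorems}\label{Further}

In the proof of $(ii)\Rightarrow(i)$ the tails served only to exclude terms of rank less than $m$. Such terms can also be suppressed by making the test function oscillate.

\begin{theorem}\label{notails}
Let $X$ be a separable symmetric space and $f\in X$. The system $\{f_{k,i}\}_{k\ge0}$ is absolutely representing in $X$ if and only if $f\in\mathscr{M}(X)$ and \eqref{mean} holds. If it is so with constant $C$, then $\|f\|_{\mathscr{M}(X)}\le C\|f\|_1$.
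\end{theorem}

\begin{proof}
Sufficiency is contained in Theorem~\ref{main}. Suppose that the system is absolutely representing with constant $C$. Then \eqref{mean} holds, since otherwise the function $1$ would have no representation.

Fix $u\in X_m$, and let $r_n=W^n(\chi_{[0,1/2)}-\chi_{[1/2,1)})$ be the Rademacher functions. For each $n$, take a representation \eqref{repr} of $r_nu$ with $k_0=0$:
$$
r_nu=w_n+\sum_{k\ge m}g_k^{(n)},\qquad w_n=\sum_{k<m}g_k^{(n)},\qquad\sum_{k\ge0}\|g_k^{(n)}\|_X\le C\|u\|_X.
$$
Multiplying by $r_n$ and applying $P_m$, we obtain
$$
|u|\le|P_m(r_nw_n)|+\sum_{k\ge m}P_m|g_k^{(n)}|,
$$
where the series converges in $X_m$. Since $|g_k^{(n)}|\in X_{k,|f|}$ and $\|\cdot\|_{|f|}=\|\cdot\|_f$, inequality \eqref{contr} for the function $|f|$ gives
\begin{equation}\label{osc}
\|u\|_f\le\|P_m(r_nw_n)\|_f+C\|f\|_1\|u\|_X.
\end{equation}

The contractions $w\mapsto P_m(r_nw)$ annihilate any given step function for large $n$. So they tend to zero pointwise on $X$, and hence uniformly on bounded subsets of the finite-dimensional space $\sum_{k<m}X_{k,f}$. The functions $w_n$ form such a subset. Therefore $P_m(r_nw_n)\to0$ in $X_m$, and the first term on the right of \eqref{osc} tends to zero. It remains to apply \eqref{test}.
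\end{proof}

Since $\mathscr{M}(X)$ is a linear subspace of $X$ containing the constants, we obtain the following statement, proved for Lorentz spaces in \cite[Corollary~3]{AT}.

\begin{corollary}
A separable symmetric space $X$ coincides with $\mathscr{M}(X)$ if and only if every $f\in X$ with property \eqref{mean} generates an absolutely representing system in $X$.
\end{corollary}

In the proof of $(i)\Rightarrow(ii)$, the assumption $f\in\mathscr{M}(X)$ was used only in the final estimate. Without it, the same construction still gives an expansion.

\begin{theorem}\label{all}
Let $X$ be a separable symmetric space, let $f\in X$ satisfy \eqref{mean}, and let $k_0\ge0$ and $C>\|f\|_1/|\int_0^1f(t)\,dt|$. Then every $x\in X$ is the sum of an unconditionally convergent series $\sum_{k\ge k_0}\sum_i\xi_{k,i}f_{k,i}$ such that
$$
\biggl\|\sum_{k\ge k_0}\sum_i|\xi_{k,i}f_{k,i}|\biggr\|_X\le C\|x\|_X.
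$$
\end{theorem}

\begin{proof}
Let $\int_0^1f=1$ and $x\ne0$, and choose $\varepsilon>0$ with $(1+\varepsilon)^2\|f\|_1\le C$. Repeat the construction from the proof of Theorem~\ref{main}, writing $g_k=\sum_i\xi_{k,i}f_{k,i}$. The absolute values of the terms produced at step $n$ add up to
$$
F_n:=\sum_{k_n\le k<k_{n+1}}|g_k|=|u_n|\,W^mA_N|f|.
$$
By Lemma~\ref{scales}, the right-hand side tends to $\|f\|_1|u_n|$ in $X$ as $N\to\infty$. When choosing $N$, we may therefore require in addition that $\|F_n\|_X\le(1+\varepsilon)\|f\|_1\|u_n\|_X$. Then \eqref{rem} yields $\sum_n\|F_n\|_X\le C\|x\|_X$, which gives the stated inequality.

Any finite sum of terms $\xi_{k,i}f_{k,i}$ with $k\ge k_n$ has norm at most $\sum_{j\ge n}\|F_j\|_X$, and this tends to zero. Hence the series converges unconditionally, and by \eqref{rem} its sum is $x$.
\end{proof}

\end{document}
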